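\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title{Totally strictly ergodic $\Z^d$-actions by sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 37B10, 37B40}

\begin{abstract}
We give a short proof of Lima's theorems on totally strictly ergodic $\Z^d$-subshifts with large topological
entropy and prescribed behavior along a set of zero upper Banach density. The key observation is that, for all
but countably many $\theta>0$, a strictly ergodic subshift becomes totally strictly ergodic when its points are
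read at the sites $\lfloor\theta g\rfloor$, $g\in\Z^d$.
\end{abstract}

\maketitle

\section{Introduction}

A continuous action on a compact metric space can be studied through its orbits or through its invariant
measures. It is \emph{minimal} if all orbits are dense, \emph{uniquely ergodic} if it preserves exactly one
probability measure, and \emph{strictly ergodic} if both hold. It is \emph{totally strictly ergodic} if every
subgroup of finite index acts in a strictly ergodic way.

These conditions leave room for a great deal of disorder. Answering a question of Parry, Hahn and Katznelson
\cite{HK} built strictly ergodic subshifts of positive entropy, and Grillenberger \cite{G} gave a
construction based on permutations of blocks. The Jewett--Krieger theorem, extended to $\Z^d$ by Weiss
\cite{W}, provides many other examples.

Disorder also appears along sparse sets of times. By a theorem of Bourgain \cite{Bo}, the ergodic averages of a
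bounded function along an integer polynomial converge almost everywhere, and Bergelson \cite{B} asked about
a topological counterpart. Pavlov \cite{P1} showed that there is none: along any sequence of zero upper Banach
density, a totally strictly ergodic system may have averages that diverge on a residual set, and it may have
uncountably many points that do not recur.

Lima \cite{L} extended the results of Hahn--Katznelson and Pavlov to $\Z^d$. In this note we give a simpler
proof of his three theorems. Fix $d\ge1$, $\varepsilon>0$ and an alphabet $\cc=\{0,\ldots,q-1\}$ with $q\ge2$,
and let $T$ be the shift action on $\cc^{\Z^d}$. As $q$ is arbitrary, the entropies below are as large
as we wish.

\begin{theorem}\label{thm entropy}
Some totally strictly ergodic subshift $X\subset\cc^{\Z^d}$ has topological entropy
$h(X)>\log q-\varepsilon$.
\end{theorem}

\begin{theorem}\label{thm averages}
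Let $P\subset\Z^d$ be infinite and of zero upper Banach density, and let $f$ be the indicator function of
$\{x\,;\,x(0)=1\}$. The subshift of Theorem \ref{thm entropy} can be chosen so that
$$a_n(x)=\frac{1}{|P\cap(-n,n)^d|}\sum_{g\in P\cap(-n,n)^d}f(T^gx)$$
has lower limit $0$ and upper limit $1$ for all $x$ in a residual subset of $X$.
\end{theorem}

\begin{theorem}\label{thm recurrence}
Let $P\subset\Z^d\setminus\{0\}$ have zero upper Banach density. The subshift of Theorem \ref{thm entropy}
can be chosen so that uncountably many $x\in X$ lie outside the closure of $\{T^gx\,;\,g\in P\}$.
\end{theorem}

\noindent The requirements that $P$ be infinite in Theorem \ref{thm averages} and omit $0$ in Theorem
\ref{thm recurrence} are necessary, and are implicit in \cite{L}.

Most of the work in \cite{L} goes into controlling the subgroups of finite index. The law of large numbers
selects blocks with nearly correct frequencies in each coset of a chain of subgroups. Extra hyperplanes keep
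the sides of the blocks coprime to the indices. A recursion with summable errors then shows that the
frequencies along cosets converge.

We need none of these steps, because we ignore subgroups while building blocks. We concatenate cubes, using
each one exactly as often as the others, and obtain a strictly ergodic subshift $Y$. We then \emph{sample} it,
replacing $y\in Y$ by $g\mapsto y(\lfloor\theta g\rfloor)$. A single choice of $\theta$ outside a countable set
takes care of all subgroups (Proposition \ref{prop sampling}). For $\theta\ge1$ the set $\lfloor\theta P\rfloor$
is at least as sparse as $P$, so this choice can be made after the blocks have been adapted to $P$.

Our contribution is this reduction by sampling; the other ingredients are known. Exact equidistribution of
blocks and the accompanying entropy count are Grillenberger's \cite{G}. Drewlo \cite{D} adapted them to
Toeplitz $\Z^d$-subshifts, which are not totally minimal. The filling argument of Lemma \ref{lemma filling}
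is Pavlov's \cite{P1,P2} and is also used in \cite{L}. The streamlined version in \cite{P2} gives minimal
$\Z$-subshifts of zero entropy; see \cite{KLMPR} for related results on strictly ergodic and on totally minimal
systems. Lemma \ref{lemma lattices} is folklore: it combines a variant of a theorem of Pugh and Shub \cite{PS}
with an averaging argument in the spirit of Furstenberg \cite{F}. Suspensions also occur in Pavlov's zero
entropy examples on tori, described in \cite[Section 1]{P2}. The proofs below do not rely on any of these works.

\section{Preliminaries}

All measures are Borel probabilities, unless stated otherwise. We write $Q_n=\{0,\ldots,n-1\}^d$ and call its
translates in $\Z^d$ \emph{cubes of side $n$}. Integer parts of vectors are taken in each coordinate.

\subsection{Group actions}\label{subsection actions}

Let $T$ be a continuous $\Z^d$-action on a compact metric space. For a Borel set $U$, put
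$$\fr_n(U,x)=n^{-d}\,|\{g\in Q_n\,;\,T^gx\in U\}|.$$
We use three standard facts.
\begin{enumerate}[(a)]
\item If $\mu$ is invariant, then $\int\fr_n(U,x)\,d\mu(x)=\mu(U)$.
\item If $\mu$ is the only invariant measure and $\mu(\partial U)=0$, then $\fr_n(U,\cdot)\to\mu(U)$ uniformly.
Indeed, for any points $x_n$, all accumulation points of the measures $n^{-d}\sum_{g\in Q_n}\delta_{T^gx_n}$
are invariant. So these measures converge weakly to $\mu$, and their values on $U$ converge to $\mu(U)$.
\item A uniquely ergodic action is minimal exactly when its measure has full support. Indeed, the support is
closed and invariant, and every orbit closure carries an invariant measure.
\end{enumerate}
A subgroup of index $m$ contains $m\Z^d$. Hence an action is totally strictly ergodic as soon as its
restriction to $m\Z^d$ is strictly ergodic for every $m\ge1$.

\subsection{Symbolic spaces and entropy}

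The shift on $\cc^{\Z^d}$ is $(T^gx)(h)=x(g+h)$, and a \emph{subshift} is a non-empty closed invariant set.
A \emph{pattern} is a map from a cube to $\cc$, and its \emph{cylinder} is the set of points that extend it.
Cylinders are clopen, form a basis of the topology and determine measures. If $p_n(X)$ is the number of
restrictions to $Q_n$ of points of a subshift $X$, its \emph{topological entropy} is
$h(X)=\lim_{n}n^{-d}\log p_n(X)$.

\subsection{Lattices in $\R^d$}

\begin{lemma}\label{lemma lattices}
Let $\Phi$ be a continuous $\R^d$-action on a compact metric space, with a unique invariant measure $\lambda$.
For all but countably many $\theta>0$, the restriction of $\Phi$ to $\theta\Z^d$ is uniquely ergodic.
\end{lemma}

\begin{proof}
Let $H_\theta\subset L^2(\lambda)$ be the space of functions of mean zero that are fixed by $\theta\Z^d$. It is
preserved by $\Phi$, so the orthogonal projection onto it commutes with $\Phi$ and maps $H_{\theta'}$ into
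$H_\theta\cap H_{\theta'}$. Suppose $\theta/\theta'$ is irrational. A function in this intersection is fixed by
the dense subgroup $\theta\Z^d+\theta'\Z^d$, hence by $\R^d$, and it vanishes because $\lambda$ is ergodic.
Thus $H_\theta\perp H_{\theta'}$. An uncountable set of positive numbers contains uncountably many with pairwise
irrational ratios, and $L^2(\lambda)$ is separable. Therefore $H_\theta=\{0\}$ for all but countably many $\theta$.

Fix such a $\theta$, and let $\rho$ be a $\theta\Z^d$-invariant measure. The measures
$$\rho_\delta=\delta^{-d}\int_{[0,\delta)^d}\Phi^s_*\rho\,ds,\qquad 0<\delta\le\theta,$$
are $\theta\Z^d$-invariant. Since $\rho_\theta$ is an average over a full period, it is $\R^d$-invariant and
equals $\lambda$. Hence $\rho_\delta\le(\theta/\delta)^d\lambda$, so $\rho_\delta$ has a bounded density $u$
with respect to $\lambda$. Then $u-1\in H_\theta=\{0\}$, that is, $\rho_\delta=\lambda$. Letting $\delta\to0$
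gives $\rho=\lambda$.
\end{proof}

\section{Main Constructions}

\subsection{Strict ergodicity}\label{subsection blocks}

We define by induction certain patterns of side $n_k$, called \emph{$k$-blocks}. They are considered up to
translation, and $N_k$ denotes their number. Fix an integer $n_1\ge4/\varepsilon$ and let every pattern of side
$n_1$ be a $1$-block. Given the $k$-blocks, choose any multiple $l_k\ge3$ of $N_k$ and put
$$n_{k+1}=l_kn_k,\qquad r_k=l_k^d/N_k.$$
The $(k+1)$-blocks are all the $l_k\times\cdots\times l_k$ arrays of $k$-blocks in which \emph{each $k$-block is
used exactly $r_k$ times}.

Take cubes $A_1\subset A_2\subset\cdots$ of sides $n_1,n_2,\ldots$, where $A_k$ is one of the $l_k^d$ cells of
$A_{k+1}$ and does not touch its boundary. They exhaust $\Z^d$. Call the cubes $A_k+n_kg$, $g\in\Z^d$,
\emph{$k$-tiles}. Any two tiles are nested or disjoint. Let
$$Z=\{y\in\cc^{\Z^d}\,;\,y|_{A_k}\text{ is a $k$-block for all }k\},\qquad
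Y=\overline{\bigcup_{g\in\Z^d}T^gZ}.$$
A point of $Z$ carries a $k$-block on every $k$-tile. Conversely, any $k$-block on $A_k$ extends to a
$(k+1)$-block on $A_{k+1}$, and so on, hence to a point of $Z$.

\begin{proposition}\label{prop blocks}
The subshift $Y$ is strictly ergodic, and $h(Y)\ge\log q-\varepsilon/2$.
\end{proposition}

\begin{proof}
Let $C$ be the cylinder of a pattern $w$ on $Q_a$. Let $\alpha_k$ be the total number of occurrences of $w$
inside the $N_k$ different $k$-blocks, divided by $N_kn_k^d$. Consider $y\in Z$ and a $(k+1)$-tile $A$. Since all
$k$-blocks are used equally often, there are exactly $\alpha_k|A|$ sites $g\in A$ such that $T^gy\in C$ and
$g+Q_a$ lies in a single $k$-tile. The latter condition fails for a proportion at most $da/n_k$ of the sites
of $A$. Also, the $(k+1)$-tiles contained in a cube of side $n$ cover all of it but a proportion at most
$2dn_{k+1}/n$. Hence
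$$\alpha_k-\frac{2dn_{k+1}}{n}\ \le\ \fr_n(C,\cdot)\ \le\ \alpha_k+\frac{da}{n_k}+\frac{2dn_{k+1}}{n}$$
on every $T^gZ$, and by continuity on $Y$. Integrating and letting $n\to\infty$, we find that every invariant
measure $\nu$ on $Y$ satisfies
$$\alpha_k\le\nu(C)\le\alpha_k+da/n_k\quad\text{for all }k.$$
So $\nu(C)=\lim_k\alpha_k$, and $\nu$ is unique. If $C$ meets $Y$, then $w$ occurs in a point of $Z$, hence in
some $k$-block, and $\nu(C)\ge\alpha_k>0$. By (c), $Y$ is minimal.

For the entropy, split the $l_k^d$ cells of an array into $r_k$ groups of size $N_k$. Filling each group with
a permutation of the $k$-blocks gives a $(k+1)$-block, so
$$N_{k+1}\ge(N_k!)^{r_k}\ge(N_k/e)^{l_k^d}\qquad\text{and}\qquad
\frac{\log N_{k+1}}{n_{k+1}^d}\ge\frac{\log N_k}{n_k^d}-\frac1{n_k^d}\,.$$
As $p_{n_k}(Y)\ge N_k$, we get $h(Y)\ge\log q-\sum_k n_k^{-d}\ge\log q-2/n_1\ge\log q-\varepsilon/2$.
\end{proof}

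\subsection{Total strict ergodicity}

Given $\theta>0$ and $t\in\R^d$, define $\sigma_t:\Z^d\to\Z^d$ by $\sigma_t(g)=\lfloor t+\theta g\rfloor$.
For $y\in\cc^{\Z^d}$ and $g\in\Z^d$, we have
\begin{equation}\label{eq sampling}
(T^gy)\circ\sigma_t=y\circ\sigma_{t+g},\qquad T^g(y\circ\sigma_t)=y\circ\sigma_{t+\theta g}.
\end{equation}
The \emph{$\theta$-sampling} of a subshift $Y$ is the subshift
$$Y_\theta=\overline{\{y\circ\sigma_t\,;\,y\in Y,\ t\in\R^d\}}.$$

\begin{proposition}\label{prop sampling}
If $Y$ is any strictly ergodic subshift, then $Y_\theta$ is totally strictly ergodic for all but countably many
$\theta>0$.
\end{proposition}

\begin{proof}
Let $\nu$ be the invariant measure of $Y$. Let $M$ be the suspension of $Y$, that is, the compact metrizable
space obtained from $Y\times\R^d$ by identifying $(T^gy,t)$ with $(y,t+g)$ for $g\in\Z^d$. The $\R^d$-action
$\Phi^s[y,t]=[y,t+s]$ has a unique invariant measure $\lambda$, given by $\nu\times\Leb$ on the fundamental
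domain $Y\times[0,1)^d$. Indeed, an invariant measure lifts to a locally finite measure on $Y\times\R^d$ that
is invariant under translations in $t$. The lift thus has the form $\nu'\times\Leb$, and the identifications
force $\nu'$ to be $T$-invariant.

By Lemma \ref{lemma lattices}, for $\theta$ outside a countable set, all the lattices $m\theta\Z^d$, $m\ge1$,
act on $M$ in a uniquely ergodic way. Fix such a $\theta$. By \eqref{eq sampling}, the formula
$\pi[y,t]=y\circ\sigma_t$ defines a Borel map $\pi:M\to Y_\theta$, with dense image, such that
$\pi\circ\Phi^{\theta g}=T^g\circ\pi$.

Let $C$ be the cylinder of a pattern on a cube $A$, and let $U=\pi^{-1}(C)$. The indicator function of $U$ is
constant near $[y,t]$ unless one of the vectors $t+\theta g$, $g\in A$, has an integer coordinate.
So $\lambda(\partial U)=0$. For each $m\ge1$, fact (b) applied to the action $g\mapsto\Phi^{m\theta g}$ gives
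$$n^{-d}\,|\{g\in Q_n\,;\,T^{mg}x\in C\}|\longrightarrow\lambda(U)$$
uniformly in $x\in\pi(M)$. The left-hand side is continuous in $x$, so the convergence is uniform on $Y_\theta$.
By (a), every $m\Z^d$-invariant measure on $Y_\theta$ gives mass $\lambda(U)$ to $C$. Hence there is only one.

It remains to see that this measure has full support. If $C$ meets $Y_\theta$, then $U$ contains a point $[y,t]$.
As the integer part is right-continuous, there is $\delta\in(0,1)$ such that $\sigma_{t+s}=\sigma_t$ on $A$ for
all $s\in[0,\delta)^d$. So $U$ contains $[y',t+s]$ for these $s$ and all $y'$ in a neighborhood $V$ of $y$.
Thus $\lambda(U)\ge\nu(V)\delta^d>0$, and $m\Z^d$ acts minimally by (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm entropy}}\label{subsection proof}

Let $Y$ be the subshift of Subsection \ref{subsection blocks}. By Propositions \ref{prop blocks} and
\ref{prop sampling}, there is $\theta>1$ such that $(\theta^d-1)\log q<\varepsilon/2$ and $X=Y_\theta$ is totally
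strictly ergodic. The map $\sigma_0$ sends $Q_n$ injectively into $Q_{n'}$, where $n'=\lceil\theta n\rceil$.
So $y|_{Q_{n'}}$ is determined by $(y\circ\sigma_0)|_{Q_n}$ and by $(n')^d-n^d$ further letters, and
$$p_{n'}(Y)\le p_n(X)\,q^{(n')^d-n^d}.$$
Taking logarithms, dividing by $n^d$ and letting $n\to\infty$, we obtain
$$h(X)\ge\theta^dh(Y)-(\theta^d-1)\log q>h(Y)-\varepsilon/2\ge\log q-\varepsilon.$$
This proves Theorem \ref{thm entropy}, for every choice of the multiples $l_k$. \qed

\section{Proof of Theorems \ref{thm averages} and \ref{thm recurrence}}

Let $s(n)$ be the largest number of points of $P$ in a cube of side $n$. That $P$ has \emph{zero upper Banach
density} means that $s(n)/n^d\to0$. In Subsection \ref{subsection blocks}, the numbers $n_k$ and $N_k$ are known
before $l_k$ is chosen. We may therefore take $l_k$ so large that
\begin{equation}\label{eq sparse}
s(n_{k+1})=s(l_kn_k)<l_k^d/N_k=r_k.
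\end{equation}
With these choices, define $Z$ and $Y$, and then $\theta>1$ and $X=Y_\theta$ as in Subsection
\ref{subsection proof}. Call a set $S\subset\Z^d$ \emph{sparse} if, for every $n$, it has at most $s(n)$ points
in each cube of side $n$.

\begin{lemma}\label{lemma filling}
Let $S$ be sparse, and let $R$ be empty or one of the cubes $A_j$. Let $c:S\cup R\to\cc$, and suppose that
$c|_R$ is a $j$-block if $R=A_j$. Then $c$ extends to a point of $Z$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that every $k$-tile can be filled with a $k$-block that agrees with $c$ wherever both
are defined. This holds for $k=1$, since every pattern of side $n_1$ is a block. Let $A$ be a $(k+1)$-tile.
If $A\subset R$, take $c|_A$. Otherwise $R$ meets at most one $k$-tile of $A$, so by \eqref{eq sparse} at most
$s(n_{k+1})+1\le r_k$ of these $k$-tiles meet $S\cup R$. Fill them using the induction hypothesis. No $k$-block
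has been used more than $r_k$ times, so the other $k$-tiles of $A$ can be filled in such a way that each is
used exactly $r_k$ times. This completes the induction.

Now fill $A_k$ in this way and extend arbitrarily to $\Z^d$. Any accumulation point of these configurations,
as $k\to\infty$, belongs to $Z$ and extends $c$.
\end{proof}

\begin{corollary}\label{cor interpolation}
Every $b:P\to\cc$ extends to a point of $X$. Moreover, the points of $X$ that agree with $b$ at all but finitely
many sites of $P$ are dense in $X$.
\end{corollary}

\begin{proof}
Let $t\in\R^d$. As $\theta>1$, the map $\sigma_t$ acts on each coordinate by a strictly increasing map of $\Z$.
So it is injective, and the preimage of a cube of side $n$ lies in a cube of side $n$. Hence $S=\sigma_t(P)$
is sparse. Lemma \ref{lemma filling}, with $R=\emptyset$, extends $b\circ\sigma_t^{-1}:S\to\cc$ to a point
$y\in Z$, and then $y\circ\sigma_t\in X$ extends $b$.

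For the second assertion, note that the points $y\circ\sigma_t$ with $y\in Z$ and $t\in\R^d$ are dense in $X$,
by \eqref{eq sampling} and the continuity of $y\mapsto y\circ\sigma_t$. Fix one of them and let $S=\sigma_t(P)$.
For each $j$, the lemma gives $y_j\in Z$ equal to $y$ on $A_j$ and to $b\circ\sigma_t^{-1}$ on $S\setminus A_j$.
Then $y_j\circ\sigma_t\to y\circ\sigma_t$, and $y_j\circ\sigma_t$ agrees with $b$ on $P$ outside the finite set
$\sigma_t^{-1}(A_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm averages}}

The averages $a_n$ are defined and continuous for all large $n$. So, for large $j$, the sets
$$U_j=\bigcup_{n\ge j}\{x\in X\,;\,a_n(x)<1/j\},\qquad V_j=\bigcup_{n\ge j}\{x\in X\,;\,a_n(x)>1-1/j\}$$
are open. Since $P$ is infinite, $U_j$ contains every point of $X$ that equals $0$ at all but finitely many sites
of $P$, and $V_j$ contains every point that equals $1$ at all but finitely many sites of $P$. By Corollary
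\ref{cor interpolation}, both sets are dense. On the residual set $\bigcap_j(U_j\cap V_j)$ we have
$\liminf a_n=0$ and $\limsup a_n=1$. \qed

\subsection{Proof of Theorem \ref{thm recurrence}}

The complement of $P\cup\{0\}$ is infinite, so it contains a set $E=\{g_1,g_2,\ldots\}$ with
$\|g_{i+1}\|\ge2\|g_i\|$ for all $i$. A cube of side $n$ contains $O(\log n)$ points of $E$, so
$P'=P\cup E\cup\{0\}$ has zero upper Banach density. Construct $X$ for $P'$ in place of $P$, and let
$$X_0=\{x\in X\,;\,x(0)=0\text{ and }x(g)=1\text{ for all }g\in P\}.$$
By Corollary \ref{cor interpolation}, every map $E\to\cc$ extends to a point of $X_0$, so $X_0$ is uncountable.
If $x\in X_0$, the closed set $\{z\,;\,z(0)=1\}$ contains $T^gx$ for every $g\in P$ and does not contain $x$. \qed

\end{document}
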